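# A short proof of the random attractor theorem for the 3D quasigeostrophic equation with random surface forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Duan and Schmalfuß that the viscous three-dimensional quasigeostrophic equation, with random plus time-periodic forcing at the surface, has a random attractor. One $L^2$ energy inequality and one difference estimate give existence, compactness and absorption. The attractor is then built directly in continuous time. No Ornstein–Uhlenbeck process, analytic semigroup or $H^1$ energy estimate is needed. White noise in the surface flux is handled by the same argument, written in volume-preserving moving coordinates.

## 1. Introduction

### The model

Let $O=\mathbb T^2\times(0,2\pi)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Fix $\nu,\beta>0$ and a smooth function $F>0$ on $[0,2\pi]$. Put
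$$\tilde\Delta=\partial_x^2+\partial_y^2+\partial_zF(z)\partial_z,\qquad \nabla^\perp=(-\partial_y,\partial_x,0),\qquad J(h,f)=\nabla^\perp h\cdot\nabla f .$$
The model of [DS] is
$$\tilde\Delta\psi_t+J(\psi,\tilde\Delta\psi)+\beta\psi_x=\nu\tilde\Delta^2\psi .$$
Both $\psi$ and $\tilde\Delta\psi$ have mean zero. The boundary conditions are $\partial_z\tilde\Delta\psi=0$ at the top and bottom, $\psi_z=0$ at the bottom, and
$$\psi_z=\dot W+g\sin 2\pi(\tau+t)\quad\text{at the top.}$$
Here $g\in H^{1/2}(\mathbb T^2)$ has mean zero, and $W$ is a two-sided Wiener process with trace-class covariance in the mean-zero subspace of $H^{5/2}(\mathbb T^2)$. Thus $W=\sum_kg_kB_k$, with independent Brownian motions $B_k$ and $\sum_k\|g_k\|_{H^{5/2}}^2<\infty$.

Let $(\Omega,\mathbb P,\theta_t)$ be the Wiener space with its shift. For $\xi=(\omega,\tau)\in\Omega\times\mathbb R/\mathbb Z$, put $\theta_t\xi=(\theta_t\omega,\tau+t)$.

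Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(O)$, and $H$ for its mean-zero subspace. Let $V=H\cap H^1(O)$, with
$$a(u,f)=\int_O(u_xf_x+u_yf_y+Fu_zf_z),\qquad \|u\|_V^2=a(u,u).$$
Let $G$ be the inverse of $\tilde\Delta$ on $H$ with homogeneous Neumann conditions. Let $Ng$ be the mean-zero $\tilde\Delta$-harmonic function with normal derivative $g$ at the top and $0$ at the bottom. By elliptic regularity, for $j\ge0$, $G$ is bounded from $H^j(O)$ to $H^{j+2}(O)$ and $N$ from $H^{j+1/2}(\mathbb T^2)$ to $H^{j+2}(O)$, on mean-zero data.

With $u=\tilde\Delta\psi$ we have $\psi=Gu+h$, where $h$ is $N$ applied to the surface flux. The model becomes
$$u_t+J(Gu+h,\,u+\beta y)=\nu\tilde\Delta u. \tag{1}$$
This is equation (5) of [DS]. There $h$ is written as $\eta-G\tilde\Delta\eta$, where $\eta=\eta_1+\eta_2$ is an Ornstein–Uhlenbeck process plus a periodic function; see [DS, Remark 2.1].

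### The theorem

We allow any forcing of the form
$$h=p(\theta_t\xi)+\sum_kh_k\dot B_k,\qquad p(\omega,\tau)=p_1(\omega)+p_2(\tau),$$
where $p_1$ is measurable with respect to the past of $W$ and
$$\mathbb E\|p_1\|_{H^2}^4<\infty,\qquad p_2\in C(\mathbb R/\mathbb Z;H^2),\qquad \sum_k\|h_k\|_{H^4}^2<\infty. \tag{2}$$
This includes two cases.

* **(A) The coefficients used in the original proof.** That proof treats $\eta_1$ as a stationary Gaussian $H^2$-valued process and $\eta_2$ as a continuous periodic one. Take $p_i=\eta_i-G\tilde\Delta\eta_i$ and $h_k=0$.
* **(B) The white-noise boundary condition itself.** Take $p_1=0$, $p_2(\tau)=\sin(2\pi\tau)Ng$ and $h_k=Ng_k$.

We cover both because (B) cannot be reduced to (A) in the way asserted in [DS, Remark 4.2]. The normal derivative of a process in $L^2_{\rm loc}(0,\infty;H^2)$ is a locally square-integrable function of time, and a nonzero white noise is not.

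The noise is read in the Stratonovich sense, which preserves the chain rule and the cancellation $(J(h,u),u)=0$ used in [DS]. Put $T_k=J(h_k,\cdot)$ and $q=u+\beta y$; only the periodic field $\nabla q$ will appear. A *solution* is an adapted process with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ such that, for all smooth $f\in V$,
$$d(u,f)=-\Big[\nu a(u,f)+\big(J(Gu+p(\theta_t\xi),q),f\big)+\tfrac12\sum_k(T_kq,T_kf)\Big]dt-\sum_k(T_kq,f)\,dB_k. \tag{3}$$
In case (A) this is the usual weak form of (1).

Write $\operatorname{dist}(D,E)=\sup_{u\in D}\inf_{v\in E}\|u-v\|$ and $\|D\|=\sup_{u\in D}\|u\|$. A family $D(\xi)$ of nonempty subsets of $H$ is *tempered* if $e^{-\gamma|t|}\|D(\theta_t\xi)\|\to0$ as $|t|\to\infty$, for all $\xi$ and $\gamma>0$.

**Theorem 1.** *Assume (2). After removing a shift-invariant null set from $\Omega$, there is a measurable map $(t,\xi,u_0)\mapsto\phi(t,\xi)u_0$, continuous in $(t,u_0)$, that gives the unique solution of (3) with $u(0)=u_0\in H$ and satisfies*
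$$\phi(t+s,\xi)=\phi(t,\theta_s\xi)\circ\phi(s,\xi)\qquad\text{for all }\xi\text{ and all }s,t\ge0.$$
*There is a measurable family of nonempty compact sets $\mathcal A(\xi)\subset H$ with the following properties.*

1. *$\phi(t,\xi)\mathcal A(\xi)=\mathcal A(\theta_t\xi)$ for all $\xi$ and $t\ge0$.*
2. *For every $\xi$ and every tempered $D$, $\operatorname{dist}\big(\phi(t,\theta_{-t}\xi)D(\theta_{-t}\xi),\mathcal A(\xi)\big)\to0$ as $t\to\infty$.*
3. *For every phase $\tau$ and every almost surely bounded random closed set $D(\omega)$, $\operatorname{dist}\big(\phi(t,\xi)D(\omega),\mathcal A(\theta_t\xi)\big)\to0$ in probability as $t\to\infty$.*
4. *For every $\xi$, $\|\mathcal A(\theta_t\xi)\|=O(1+|t|)$.*

Tempered random sets are almost surely bounded. Hence properties 1, 3 and 4 contain the main theorem of [DS] (Theorem 4.13), which asserts invariance, attraction of tempered sets in probability, and subexponential growth.

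### Previous work and what is new

The only earlier treatment of this theorem that I know is [DS]. Numbering and comparisons refer to its arXiv text. Of the journal version I have seen only the abstract, which also invokes the Ornstein–Uhlenbeck process and mentions its low regularity. The general attractor theorem of [GLS] concerns additive noise, whereas the noise in (1) multiplies $\nabla u$.

The contribution here is a simpler proof:

| Step | In [DS] | Here |
|---|---|---|
| Surface forcing | Construction and regularity of a stationary boundary Ornstein–Uhlenbeck process, using analytic semigroups, fractional powers and an extra hypothesis on $F$ | Harmonic extension, plus a change of coordinates in case (B) |
| Compactness | A second energy estimate, in $H^1$ | A time average of the uniqueness estimate |
| Attractor | A cited discrete-time theorem, then extension to real times using tempered Lipschitz constants | One intersection of compact sets in continuous time |

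Sections 2 and 3 are a complete proof in the setting of the original argument. Section 4 is needed only for case (B). Two devices handle that case at the stated $H^{5/2}$ regularity. A time average of the particle displacement removes the additive noise, and an elliptic correction of the drift makes a $C^1$ flow volume-preserving.

Several ideas are borrowed. The pullback construction goes back to [CF, FS], and subtracting a process made small by a parameter goes back to [CF]. Compactness by time averaging is in the spirit of [MP]. Removing transport noise by a flow is classical [K]; see [GGM] for a recent use with smoother noise.

Besides standard Sobolev theory and stochastic calculus, we use one theorem on stochastic differential equations in $\mathbb R^3$, stated in Section 4, and the following fact [T, Ch. III, Lemma 1.2 and Theorem 2.1].

**(AL)** The space $\mathcal W=L^2(0,1;V)\cap H^1(0,1;V')$ embeds compactly in $L^2(0,1;H)$ and continuously in $C([0,1];H)$. For $v\in\mathcal W$, $\frac d{dt}\|v\|^2=2\langle v',v\rangle$.

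## 2. From one inequality to the attractor

**Lemma 2.** *Let $\phi$ be a measurable cocycle, continuous in $(t,u_0)$, such that $\phi(t,\xi)$ maps bounded sets to relatively compact sets for $t>0$. Suppose that*
$$\|\phi(t,\xi)u_0\|\le e^{-\lambda t}\|u_0\|+\kappa(\omega)\qquad(0\le t\le1), \tag{4}$$
*where $\lambda>0$, $\kappa$ is measurable, and $\sup_{t\in\mathbb R}\kappa(\theta_t\omega)/(1+|t|)<\infty$ for every $\omega$. Then a family $\mathcal A$ as in Theorem 1 exists.*

*Proof.* Let $\mathcal B(\xi)$ be the closed ball about $0$ of radius
$$\rho(\omega)=1+\sum_{j\ge1}e^{-\lambda(j-1)}\kappa(\theta_{-j}\omega).$$
Then $\rho(\theta_t\omega)=O(1+|t|)$, so $\mathcal B$ is tempered. Iterating (4) gives
$$\|\phi(t,\theta_{-t}\xi)u_0\|\le e^{-\lambda\lfloor t\rfloor}\big(\|u_0\|+\kappa(\theta_{-t}\omega)\big)+\rho(\omega)-1 .$$
So for tempered $D$, the set $\phi(t,\theta_{-t}\xi)D(\theta_{-t}\xi)$ lies in $\mathcal B(\xi)$ for all large $t$. Applying this at $\theta_{-s}\xi$, for any $s>0$, gives
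$$\phi(t,\theta_{-t}\xi)D(\theta_{-t}\xi)\subset\mathcal A_s(\xi):=\overline{\phi(s,\theta_{-s}\xi)\mathcal B(\theta_{-s}\xi)}\qquad\text{for all large }t. \tag{5}$$

The sets $\mathcal A_s(\xi)$ are compact. By (5) with $D=\mathcal B$, each contains $\mathcal A_t(\xi)$ for all large $t$. Therefore
$$\mathcal A(\xi)=\bigcap_{s>0}\mathcal A_s(\xi)$$
is nonempty and compact, and $\mathcal A_s(\xi)\to\mathcal A(\xi)$ in the Hausdorff metric as $s\to\infty$.

Now (5) gives property 2. Letting $s\to\infty$ in $\phi(t,\xi)\mathcal A_s(\xi)=\mathcal A_{s+t}(\theta_t\xi)$ gives property 1. The inclusion $\mathcal A\subset\mathcal B$ gives property 4. If $(v_j)$ is dense in the unit ball of $H$, the distance from any $v\in H$ to $\mathcal A(\xi)$ is
$$\lim_n\,\inf_j\big\|v-\phi(n,\theta_{-n}\xi)\big(\rho(\theta_{-n}\omega)v_j\big)\big\|,$$
so $\mathcal A$ is measurable.

For property 3, fix $\tau$. A bounded random set lies in a fixed ball with probability arbitrarily close to one, so we may take $D$ to be a fixed ball. Put
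$$d_n(\omega)=\sup_{0\le s\le1}\operatorname{dist}\big(\phi(s,\xi)\phi(n,\theta_{-n}\xi)D,\ \phi(s,\xi)\mathcal A(\xi)\big).$$
Property 2, joint continuity and compactness of $[0,1]\times\mathcal A(\xi)$ give $d_n(\omega)\to0$ for every $\omega$. Integer shifts fix $\tau$, so
$$d_n(\theta_n\omega)=\sup_{n\le t\le n+1}\operatorname{dist}\big(\phi(t,\xi)D,\mathcal A(\theta_t\xi)\big).$$
This variable has the same law as $d_n$, and hence tends to zero in probability. ∎

## 3. The energy inequality

Constants $C$ depend only on the fixed data of the problem.

Call $b\in L^6(O;\mathbb R^3)$ *solenoidal* if $\int_Ob\cdot\nabla f=0$ for every smooth $f$ on $\overline O$. For example, $\nabla^\perp h$ is solenoidal when $h\in H^2$. Apply the definition to a product, and use density and $H^1\subset L^3$, to get
$$(b\cdot\nabla f_1,f_2)=-(b\cdot\nabla f_2,f_1)\qquad(f_1,f_2\in H^1). \tag{6}$$

Put $K=\nabla^\perp G$. For $u\in H$ the field $Ku$ is solenoidal, and
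$$\|Ku\|_{L^6}\le C\|u\|,\qquad (Ku\cdot\nabla y,u)=(\partial_xGu,u)=-a(\partial_xGu,Gu)=0. \tag{7}$$
The last equality holds because the integrand is an $x$-derivative.

For solenoidal $b$, define $\mathcal N_b:V\to V'$ by
$$\langle\mathcal N_b(u),f\rangle=-\nu a(u,f)-\big((Ku+b)\cdot\nabla(u+\beta y),f\big).$$

**Lemma 3.** *There is $\varepsilon\in(0,1]$, independent of $b$, such that for all $u,\tilde u,w,\zeta\in V$ with $\|\zeta\|_\infty\le\varepsilon$,*
$$\|\mathcal N_b(u)\|_{V'}\le C\big(1+\|b\|_{L^6}^2+(1+\|u\|)\|u\|_V\big), \tag{8}$$
$$\langle\mathcal N_b(u)-\mathcal N_b(\tilde u),u-\tilde u\rangle\le C\|u\|_V^2\|u-\tilde u\|^2, \tag{9}$$
$$\langle\mathcal N_b(w+\zeta),w\rangle\le-\tfrac34\nu\|w\|_V^2+C\big(\|\zeta\|_V+\|b\|\big)\|w\|_V. \tag{10}$$

*Proof.* By (6),
$$|((Ku+b)\cdot\nabla u,f)|\le\|Ku+b\|_{L^6}\|u\|_{L^3}\|\nabla f\|.$$
Since $\|u\|_{L^3}^2\le C\|u\|\|u\|_V$, Young's inequality gives (8).

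With $w=u-\tilde u$, (6) and (7) show that the left side of (9) equals
$$-\nu\|w\|_V^2-(Kw\cdot\nabla u,w)\le-\nu\|w\|_V^2+C\|w\|\|u\|_V\|w\|_V .$$
Young's inequality gives (9).

By (6) and (7) again, the left side of (10) equals
$$-\nu\|w\|_V^2+(Kw\cdot\nabla w,\zeta)-\nu a(\zeta,w)+\big((K\zeta+b)\cdot\nabla w,\zeta\big)-\beta\big((K\zeta+b)\cdot\nabla y,w\big).$$
The second term is at most $C\varepsilon\|w\|_V^2$. The last three are at most $C(\|\zeta\|_V+\|b\|)\|w\|_V$. Choose $\varepsilon$ with $C\varepsilon\le\nu/4$. ∎

We now solve $u'=\mathcal N_b(u)$, allowing the time derivative to be taken in moving coordinates. **For case (A), read the rest of this section with $\Phi_t=\mathrm{id}$. Then $L=1$, $Y=\zeta=0$ and $v=w=u$.**

Let $\mathcal G$ be the group of volume-preserving $C^1$ diffeomorphisms of the slab $\mathbb R^2\times[0,2\pi]$ that commute with horizontal translations by $2\pi\mathbb Z^2$. A *frame* is a path $\Phi_t$ in $\mathcal G$, continuous in the $C^1$ topology. Composition with $\Phi_t^{\pm1}$ is an isometry of $H$ and an isomorphism of $V$. It is strongly continuous in $t$ on both spaces.

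Let $Y_t$ be the periodic function $\beta(y\circ\Phi_t-y)$ minus its mean. Consider the equation
$$\frac d{dt}\big(u\circ\Phi_t+Y_t,\,f\big)=\big\langle\mathcal N_{b(t)}(u),\,f\circ\Phi_t^{-1}\big\rangle\qquad(f\in V), \tag{11}$$
understood in time-integrated form. Let $L\in[1,\infty]$ be the least constant such that
$$\|\nabla(\Phi_t^{\pm1})\|_\infty\le L,\qquad\|\Phi_t-\Phi_s\|_\infty\le L|t-s|^{1/3}\qquad(0\le s,t\le2).$$

**Proposition 4.** *Let $L<\infty$, and let $b\in L^4(0,1;L^6)$ be solenoidal. For every $u_0\in H$, equation (11) has a unique solution $u\in C([0,1];H)\cap L^2(0,1;V)$ with $u(0)=u_0$. The value $u(t)$ is continuous in $(t,u_0)$ and Borel in $(u_0,\Phi,b)$. For $t>0$ the map $u_0\mapsto u(t)$ is compact. For a constant $\lambda>0$ depending only on $\nu$ and $F$,*
$$\|u(t)\|\le e^{-\lambda t}\|u_0\|+C\big(L^3+\|b\|_{L^2(0,1;L^2)}\big). \tag{12}$$

*Proof.* **Energy.** Put $\delta=\big(\varepsilon/((1+2\beta)L)\big)^3$ and
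$$\bar Y_t=\frac1\delta\int_t^{t+\delta}Y_s\,ds,\qquad \zeta_t=(\bar Y_t-Y_t)\circ\Phi_t^{-1}.$$
For $|t-s|\le\delta$ we have $\|Y_t-Y_s\|_\infty\le2\beta L\delta^{1/3}\le\varepsilon$. Together with the chain rule, this gives
$$\|\zeta_t\|_\infty\le\varepsilon,\qquad\|\zeta_t\|_V\le CL^2,\qquad\|\bar Y_t'\|\le CL^3 .$$

Set $w=u-\zeta$ and $v=w\circ\Phi_t=u\circ\Phi_t+Y_t-\bar Y_t$. Then (11) is equivalent to
$$\langle v',f\rangle=\big\langle\mathcal N_b(w+\zeta),f\circ\Phi_t^{-1}\big\rangle-(\bar Y',f). \tag{13}$$
By (8), every solution has $v\in\mathcal W$, so we may take $f=v$. Since $\|v\|=\|w\|$, (10) and Young's inequality give
$$\frac d{dt}\|w\|^2+\nu\|w\|_V^2\le C\big(L^3+\|b\|\big)^2. \tag{14}$$
Poincaré's inequality gives $\nu\|w\|_V^2\ge2\lambda\|w\|^2$. Integrating (14) and using $\|\zeta\|\le C$ proves (12).

**Existence.** Solve (13) with $v_n$ and $f$ in the span of the first $n$ Neumann eigenfunctions of $\tilde\Delta$ in $H$, with projected initial value. Let $w_n,u_n$ correspond to $v_n$. The choice $f=v_n$ is allowed, so (14) holds for $w_n$.

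Thus $v_n$ exists on $[0,1]$ and is bounded in $L^\infty(0,1;H)\cap L^2(0,1;V)$. The spectral projections are contractions of $V'$, so (8) bounds $v_n$ in $\mathcal W$. By (AL), a subsequence converges weakly in $\mathcal W$ and strongly in $L^2(0,1;H)$. Then $Ku_n\to Ku$ in $L^2(0,1;L^6)$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2(0,1;L^2)$. The only nonlinear term, $Ku_n\cdot\nabla u_n$, therefore passes to the limit.

**Uniqueness and dependence on the data.** Subtract (13) for two solutions and take $f=v-\tilde v$. By (9) and Gronwall's lemma,
$$\|u(t)-\tilde u(t)\|^2\le M\|u(s)-\tilde u(s)\|^2\quad(s\le t),\qquad M=\exp\Big(C\int_0^t\|u\|_V^2\Big). \tag{15}$$
This proves uniqueness on every subinterval, and continuity in $(t,u_0)$. By uniqueness the whole Galerkin sequence converges, weakly at each time. Its terms are Borel functions of the data, and hence so is $u(t)$.

**Compactness.** Let $u_0$ range over a bounded set. By (14) and (8), $M$ stays bounded and $v$ stays bounded in $\mathcal W$. Averaging (15) over $s\in(0,t)$ gives
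$$\|u(t)-\tilde u(t)\|^2\le\frac Mt\|v-\tilde v\|_{L^2(0,1;H)}^2 .$$
By (AL), the set of values $u(t)$ is relatively compact. ∎

**Corollary 5.** *Let $r$ be a fixed solenoidal field. Let $\Phi_t(\omega)$, $t\in\mathbb R$, be a measurable random frame with*
$$\Phi_{t+s}(\omega)=\Phi_t(\theta_s\omega)\circ\Phi_s(\omega), \tag{16}$$
*and suppose that $\sup_{0\le s\le1}L(\theta_s\omega)^3$ is bounded by an integrable variable. Then, off an invariant null set, (11) with $b(t)=\nabla^\perp p(\theta_t\xi)+r$ generates a cocycle satisfying the hypotheses of Lemma 2.*

*Proof.* The last term of (12) is bounded, uniformly in $\tau$, by
$$\kappa(\omega)=C\Big(L(\omega)^3+\Big(\int_0^1\|p_1(\theta_t\omega)\|_{H^2}^4\,dt\Big)^{1/4}\Big).$$
By (2) and the assumption on $L$, $\sup_{0\le s\le1}\kappa(\theta_s\omega)$ is bounded by an integrable variable. Stationarity and the Borel–Cantelli lemma give $\sup_t\kappa(\theta_t\omega)/(1+|t|)<\infty$ almost surely. This condition is shift-invariant, and we discard the $\omega$ that fail it.

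Equation (11) is unchanged when $\Phi_t$ is replaced by $\Phi_t\circ\Psi$ for a fixed $\Psi\in\mathcal G$. Indeed, replace $f$ by $f\circ\Psi$, and note that $Y_t$ becomes $Y_t\circ\Psi$ plus a time-independent function. By (16), $u$ therefore solves the equation for $\xi$ after time $s$ exactly when $u(s+\cdot)$ solves it for $\theta_s\xi$.

Proposition 4 on successive unit intervals now gives global solutions, and uniqueness gives the cocycle identity. Measurability, continuity, compactness and (4) also follow from Proposition 4. ∎

When all $h_k=0$, take $\Phi=\mathrm{id}$ and $r=0$. Then (11) is (3), so **Theorem 1 is proved in case (A).**

## 4. White noise

It remains to find $\Phi$ and $r$ as in Corollary 5 for which (11) gives the solution of (3). We use the following case of [MS, Theorem 2.1, hypothesis IT(1, ½)], which builds on [K, Theorem 4.6.5] and [AS].

**Flow theorem.** *Let $c,\sigma_k$ be vector fields on $\mathbb R^3$ with $\|c\|^2_{C_b^{1,1/2}}+\sum_k\|\sigma_k\|^2_{C_b^{1,1/2}}<\infty$. The Itô equation*
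$$d\Phi_t=c(\Phi_t)\,dt+\sum_k\sigma_k(\Phi_t)\,dB_k,\qquad\Phi_0=\mathrm{id}, \tag{17}$$
*generates a measurable family of $C^1$ diffeomorphisms $\Phi_t(\omega)$, $t\in\mathbb R$. For every $\omega$ it satisfies (16) and is continuous in $t$ in the local $C^1$ topology. The variable*
$$\sup_{0\le s,t\le3}\ \sup_{\mathbf x\in\mathbb R^3}\frac{|\nabla(\Phi_t\circ\Phi_s^{-1})(\mathbf x)|}{1+|\mathbf x|}$$
*has moments of all orders.*

### Step 1: the drift

Put $\sigma_k=\nabla^\perp h_k$. Then $T_k=\sigma_k\cdot\nabla$, $\operatorname{div}\sigma_k=0$ and $\sum_k\|\sigma_k\|_{H^3}^2<\infty$.

The Stratonovich flow of these fields would have Itô drift
$$m=\tfrac12\sum_k(\sigma_k\cdot\nabla)\sigma_k\in H^2,$$
which is too little regularity for the flow theorem. But volume preservation depends only on the divergence of the drift. Since $H^2(O)$ is an algebra,
$$\operatorname{div}m=\tfrac12\sum_k\operatorname{tr}\big((\nabla\sigma_k)^2\big)\in H^2 .$$
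This function has mean zero because $m$ is horizontal. Define
$$\chi=G\operatorname{div}m\in H^4,\qquad c=(\chi_x,\chi_y,F\chi_z)\in H^3,\qquad r=m-c .$$
Then $\operatorname{div}c=\operatorname{div}m$, and $c$ is tangent to the top and bottom. Hence $r$ is solenoidal.

### Step 2: the frame

Recall that $H^3(O)\subset C^{1,1/2}(\overline O)$. Extend $c$ and the $\sigma_k$ componentwise to horizontally periodic fields on $\mathbb R^3$ by a bounded linear extension operator. Let $\Phi$ solve (17).

By uniqueness, $\Phi_t$ commutes with the period translations. The $\sigma_k$ are horizontal, and the vertical component of $c$ is Lipschitz and vanishes on the two boundary planes. Trajectories therefore neither leave nor reach those planes, so $\Phi_t$ maps the slab onto itself. On the slab, Itô's formula applied to the linearized equation gives
$$d\log\det\nabla\Phi_t=\sum_k(\operatorname{div}\sigma_k)(\Phi_t)\,dB_k+\Big(\operatorname{div}c-\tfrac12\sum_k\operatorname{tr}\big((\nabla\sigma_k)^2\big)\Big)(\Phi_t)\,dt=0 .$$
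Thus almost surely $\Phi_t\in\mathcal G$ for all $t\ge0$. Apply this to each $\theta_{-n}\omega$ and use (16). It follows that $\Phi_t\in\mathcal G$ for all real $t$, on an invariant set of full measure.

By periodicity, the weight $1+|\mathbf x|$ in the flow theorem can be dropped on the slab. The coefficients of (17) are bounded, so the Burkholder–Davis–Gundy inequality gives
$$\mathbb E|\Phi_t(\mathbf x)-\Phi_s(\mathbf x')|^n\le C_n\big(|t-s|^{n/2}+|\mathbf x-\mathbf x'|^n\big)$$
on $[0,3]\times[0,2\pi]^3$, for every $n\ge2$. By Kolmogorov's criterion, the $\frac13$-Hölder constant of $\Phi$ on this set has all moments. Since $\Phi_t(\theta_s\omega)=\Phi_{t+s}(\omega)\circ\Phi_s(\omega)^{-1}$, these two bounds control $\sup_{0\le s\le1}L(\theta_s\omega)$ by a variable with all moments. So Corollary 5 applies.

### Step 3: identification with (3)

Let $u$ solve (11) with $b=\nabla^\perp p+r$. By uniqueness, $u(t)$ is unchanged if $\Phi$ is stopped at time $t$ and $b$ is set to zero afterwards. Hence $u$ is adapted.

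The generator of (17) is
$$\mathcal L=\tfrac12\sum_k\sigma_k\otimes\sigma_k:\nabla^2+c\cdot\nabla=\tfrac12\sum_kT_k^2-r\cdot\nabla .$$
For smooth $f\in V$, and also for $f=y$, Itô's formula gives
$$d(f\circ\Phi_t)=(\mathcal Lf)\circ\Phi_t\,dt+\sum_k(T_kf)\circ\Phi_t\,dB_k .$$
For smooth $f\in V$ this is an identity in $V$, because $\mathcal Lf\in C^1$, $\sum_k\|T_kf\|_{C^1}^2<\infty$, and $\nabla\Phi$ is bounded on compact time intervals.

By (11) and (8), $u\circ\Phi_t+Y_t$ is absolutely continuous in $V'$. We may therefore apply Itô's product rule to
$$(u,f)=(u\circ\Phi_t+Y_t,\,f\circ\Phi_t)-(Y_t,\,f\circ\Phi_t).$$
The mean subtracted in $Y_t$ does not contribute, since $f\circ\Phi_t$ has mean zero. Changing variables back gives
$$\begin{aligned}d(u,f)={}&\langle\mathcal N_b(u),f\rangle\,dt+\sum_k\big[(u,T_kf)-\beta(T_ky,f)\big]dB_k\\&+\Big[(u,\mathcal Lf)-\beta(\mathcal Ly,f)-\beta\sum_k(T_ky,T_kf)\Big]dt .\end{aligned}$$
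By (6), the first bracket is $-(T_kq,f)$ and the second is
$$-\tfrac12\sum_k(T_kq,T_kf)+(r\cdot\nabla q,f).$$
The last term cancels the contribution of $r$ to $\mathcal N_b$. What remains is (3).

Finally, let $w=u-\tilde u$ be the difference of any two solutions of (3). Then $dw=\alpha\,dt-\sum_kT_kw\,dB_k$, with $\alpha\in L^2_{\rm loc}([0,\infty);V')$ by (8). Itô's formula for the squared norm [LR, Theorem 4.2.5], after localization, reads
$$d\|w\|^2=\Big(2\langle\alpha,w\rangle+\sum_k\|T_kw\|^2\Big)dt-2\sum_k(T_kw,w)\,dB_k .$$
The martingale term vanishes by (6). The sum $\sum_k\|T_kw\|^2$ cancels against the correction term in (3). Hence (9) gives $\frac d{dt}\|w\|^2\le C\|u\|_V^2\|w\|^2$, and solutions of (3) are unique.

The cocycle of Corollary 5 is thus the solution cocycle of (3), and Lemma 2 gives its attractor. This proves Theorem 1. ∎
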